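\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FL}{(-\triangle)^{\gamma/2}}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{Lm}[Tm]{Lemma}
\newtheorem{pr}[Tm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Left-Inverses of the Fractional Laplacian]
{A Short Proof of the Sun--Unser Theorems on Left-Inverses of the Fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun and Unser proved that, outside exceptional orders, the fractional Laplacian $\FL$ on $\RR^d$ has exactly one dilation-invariant left-inverse that commutes with translations, and exactly one that sends Schwartz functions into $L^p$. We give short proofs of both theorems. The $L^p$ bound comes from applying Taylor's formula to a Gaussian and integrating over scales, with no pointwise estimate of a singular kernel. Uniqueness comes from the fact that the difference of two left-inverses, tested along the dilates of a function, is a polynomial in the dilation parameter. The $L^p$ theorem is obtained without the original assumption that $\gamma$ is not an integer. The solution of $\FL\Phi=w$ for white Poisson noise $w$ then follows in a few lines.
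\end{abstract}

\maketitle

\section{Introduction}

Write $\hat f(\xi)=\int_{\RR^d}e^{-i\langle x,\xi\rangle}f(x)\,dx$ for the Fourier transform, $\cS$ for the Schwartz space on $\RR^d$, $\cS'$ for its dual, and $\ZZ_+=\{0,1,2,\dots\}$. For $\gamma>0$, the \emph{fractional Laplacian} $\FL$ is the Fourier multiplier with symbol $|\xi|^\gamma$. Translations and dilations are denoted by
$$\tau_yf(x)=f(x-y),\qquad f_t(x)=t^{-d}f(x/t),\qquad y\in\RR^d,\ t>0.$$
With $1/p+1/p'=1$, we have
\begin{equation}\label{scale}
\widehat{f_t}(\xi)=\hat f(t\xi)\quad\text{and}\quad \|f_t\|_p=t^{-d/p'}\|f\|_p,\qquad 1\le p\le\infty .
\end{equation}

By an \emph{operator} we mean a linear map $I:\cS\to\cS'$ such that $f\mapsto\langle If,g\rangle$ is continuous for each $g\in\cS$. It is \emph{translation-invariant} if it commutes with every $\tau_y$, and \emph{dilation-invariant} if there is a real $\kappa$ with $I(f_t)=t^\kappa(If)_t$ for all $f$ and $t$. It is a \emph{left-inverse} of $\FL$ if
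\begin{equation}\label{left}
I\FL h=h
\end{equation}
whenever both $h$ and $\FL h$ lie in $\cS$. Our uniqueness proofs use only this weak requirement. For the two explicit operators below we prove \eqref{left} for \emph{every} $h\in\cS$, applying the defining formula to $\FL h$ as in \cite{SU}. The theorems therefore hold under either reading of the term.

For $\gamma<d$ the Riesz potential, with symbol $|\xi|^{-\gamma}$, inverts $\FL$. For larger $\gamma$ this symbol is not locally integrable, and Sun and Unser \cite{SU} considered two questions.

\smallskip
{\bf Question 1}: \emph{Which left-inverses of $\FL$ are both dilation-invariant and translation-invariant?}
\smallskip

Suppose that $\gamma-d\notin\ZZ_+$, and fix $m\in\ZZ_+$ with $m>\gamma-d$. The \emph{generalized Riesz potential} is
\begin{equation}\label{Ig}
I_\gamma f(x)=(2\pi)^{-d}\Lambda\big(e^{i\langle x,\cdot\rangle}\hat f\,\big),
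\end{equation}
where
$$\Lambda(\varphi)=\frac{\Gamma(d-\gamma)}{\Gamma(d+m-\gamma)}\int_{S^{d-1}}\int_0^\infty r^{m+d-\gamma-1}\Big(-\frac{d}{dr}\Big)^m\varphi(r\theta)\,dr\,d\sigma(\theta).$$

\begin{Tm}\label{T1}
If $\gamma>0$ and $\gamma-d\notin\ZZ_+$, then $I_\gamma$ is the unique left-inverse of $\FL$ that is dilation-invariant and translation-invariant.
\end{Tm}

In particular, $I_\gamma$ does not depend on $m$. In general $I_\gamma f$ is not $p$-integrable, which leads to the central question of \cite{SU}.

\smallskip
{\bf Question 2}: \emph{Which dilation-invariant left-inverses of $\FL$ map $\cS$ into $L^p$?}
\smallskip

Put $s=\gamma-d(1-1/p)$. The \emph{integrable Riesz potential} is defined by
\begin{equation}\label{Igp}
\widehat{I_{\gamma,p}f}(\xi)=|\xi|^{-\gamma}R_f(\xi),\qquad
R_f(\xi)=\hat f(\xi)-\sum_{|j|\le s}\frac{\partial^j\hat f(0)}{j!}\,\xi^j,
\end{equation}
where $j\in\ZZ_+^d$ and the sum is empty if $s<0$. Near the origin $R_f(\xi)=O(|\xi|^a)$ for some $a>s\ge\gamma-d$. Hence $|\xi|^{-\gamma}R_f$ is locally integrable and defines a tempered distribution.

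\begin{Tm}\label{T2}
If $1\le p\le\infty$, $\gamma>0$ and $\gamma-d(1-1/p)\notin\ZZ_+$, then $I_{\gamma,p}$ is the unique dilation-invariant left-inverse of $\FL$ that maps $\cS$ into $L^p$.
\end{Tm}

This is \cite[Theorem 1.2]{SU}, without the additional hypothesis $\gamma\notin\ZZ$ made there.

The case $p=1$ serves to solve $\FL\Phi=w$, where $w=\sum_n a_n\delta(\cdot-x_n)$ is \emph{white Poisson noise}. Here the $x_n$ form a Poisson process on $\RR^d$ with intensity $\lambda>0$, and the $a_n$ are i.i.d.\ real random variables with law $P$, independent of the $x_n$. Let $\mathcal D$ be the space of real test functions with compact support. A \emph{generalized random process} is a linear, continuous and compatible family of random variables indexed by $\mathcal D$ \cite{GV}.

\begin{Tm}\label{T3}
Let $\gamma>0$ be a non-integer and let $\int|a|\,dP(a)<\infty$. For $f\in\mathcal D$, the series
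$$P_\gamma w(f)=\sum_n a_n\,I_{\gamma,1}f(x_n)$$
converges absolutely almost surely. It defines a generalized random process that solves $\FL\Phi=w$ and has characteristic functional
$${\bf E}\,e^{-iP_\gamma w(f)}=\exp\Big(\lambda\int_{\RR^d}\int_\RR\big(e^{-iaI_{\gamma,1}f(x)}-1\big)\,dP(a)\,dx\Big).$$
\end{Tm}

The three theorems are due to Sun and Unser, and our contribution is the proof. In \cite{SU}, membership in $L^p$ is deduced from pointwise bounds on singular homogeneous kernels, proved in three cases by splitting the domain of integration. Uniqueness is obtained by representing the difference of two left-inverses as an operator of finite rank and classifying its coefficient distributions. The results are quoted in \cite{FAU,FU}, and the extension to complex orders in one dimension \cite{AFU} again proceeds through pointwise decay. Related isomorphism theorems for $0<\gamma<2$ and $1<p<\infty$ were recently derived from weighted Hardy and Poincar\'e inequalities \cite{LOW}. We replace the kernel bounds by one norm estimate for a Gaussian (Proposition \ref{Lp}), and the classification by one scalar polynomial (Lemma \ref{poly}). We do not recover the pointwise and H\"older bounds of \cite{SU}, which the three theorems do not need.

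Several ingredients come from earlier work. The Gaussian representation of $|\xi|^{-\gamma}$ is classical. The estimate at a fixed scale is the moment expansion of the heat flow of Duoandikoetxea and Zuazua \cite{DZ}. Subtracting a Taylor polynomial scale by scale, away from integer exponents, is the dual form of the device behind Bourdaud's dilation-commuting realizations of homogeneous spaces \cite{B}. Weighted inequalities for Taylor-corrected Riesz kernels appear in Kurokawa \cite{K}, and \eqref{weighted} below is dual to an inequality of Morrey type, so we claim no novelty for it. The first step of Lemma \ref{poly}, that the difference of two left-inverses sees only the frequency zero, is already in \cite{SU}. None of the results of these papers is assumed. Apart from basic Fourier analysis and the standard description of a Poisson process, we use one fact \cite[Theorem 2.3.4]{H}:
\begin{itemize}
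\item[($*$)] \emph{A distribution supported at the origin is a finite linear combination of derivatives of $\delta$.}
\end{itemize}

Section \ref{S2} contains Lemma \ref{poly} and the proof of Theorem \ref{T1}. Section \ref{S3} proves Theorem \ref{T2}, using only that lemma from Section \ref{S2}. Section \ref{S4} proves Theorem \ref{T3}. Constants $C$ depend only on $d$, $\gamma$ and $p$.

\section{Generalized Riesz Potentials}\label{S2}

Let $\cS_0$ be the space of those $f\in\cS$ for which $\hat f$ has compact support in $\RR^d\setminus\{0\}$.

\subsection{The difference of two left-inverses}

\begin{Lm}\label{poly}
Let $I$ and $J$ be dilation-invariant left-inverses of $\FL$, and set $K=I-J$. Then $K$ vanishes on $\cS_0$, and for all $f,g\in\cS$ the function
$$q(t)=t^\gamma\langle (Kf)_t,g\rangle,\qquad t>0,$$
is a polynomial.
\end{Lm}

\begin{proof}
Each $f\in\cS_0$ equals $\FL h$ for some $h\in\cS_0$, so $If=Jf=h$. Since $f_t=t^\gamma\FL(h_t)$, we also have $I(f_t)=J(f_t)=t^\gamma h_t$. Thus $\kappa=\gamma$ for both operators, and $q(t)=\langle K(f_t),g\rangle$ for all $f,g\in\cS$.

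Fix $g$. As $K$ vanishes on $\cS_0$, the tempered distribution $\hat f\mapsto\langle Kf,g\rangle$ is supported at the origin. By ($*$), there are finitely many constants $c_j$ such that $\langle Kf,g\rangle=\sum_j c_j\partial^j\hat f(0)$ for all $f\in\cS$. Replacing $f$ by $f_t$ gives $q(t)=\sum_jc_j\partial^j\hat f(0)\,t^{|j|}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\emph{Invariance.} Since $m+d-\gamma>0$, the functional $\Lambda$ is a tempered distribution. So $I_\gamma f$ is a continuous function, bounded by $(1+|x|)^m$ times a Schwartz seminorm of $f$, and $I_\gamma$ is continuous from $\cS$ to $\cS'$. Translation-invariance is immediate from \eqref{Ig}. A change of variable gives $\Lambda(\varphi(t\,\cdot))=t^{\gamma-d}\Lambda(\varphi)$, whence $I_\gamma(f_t)=t^\gamma(I_\gamma f)_t$.

\smallskip
\emph{Left-inverse.} Fix $h\in\cS$, $x\in\RR^d$ and $\theta\in S^{d-1}$, and put
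$$v(r)=r^\gamma e^{ir\langle x,\theta\rangle}\hat h(r\theta),\qquad A_n=\int_0^\infty r^{n+d-\gamma-1}(-1)^nv^{(n)}(r)\,dr.$$
Each $v^{(n)}$ is $O(r^{\gamma-n})$ at $0$ and decreases rapidly at infinity. Integration by parts therefore has no boundary terms and gives $A_{n+1}=(n+d-\gamma)A_n$. Hence
$$\frac{\Gamma(d-\gamma)}{\Gamma(d+m-\gamma)}A_m=A_0=\int_0^\infty e^{ir\langle x,\theta\rangle}\hat h(r\theta)\,r^{d-1}dr.$$
Integrating over $\theta$, we get $I_\gamma\FL h(x)=h(x)$ by Fourier inversion.

\smallskip
\emph{Uniqueness.} Let $I$ have the stated properties, and let $K=I-I_\gamma$ and $f,g\in\cS$. For $h\in\cS_0$, the integral $f*h=\int h(y)\tau_yf\,dy$ converges in $\cS$ and belongs to $\cS_0$. As $K$ is continuous and commutes with translations, $(Kf)*h=K(f*h)=0$. Thus $\widehat{Kf}$ is supported at the origin, and $Kf$ is a polynomial $\sum_jb_jx^j$ by ($*$). The polynomial of Lemma \ref{poly} is then
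$$q(t)=\sum_j b_j\langle x^j,g\rangle\,t^{\gamma-d-|j|}.$$
None of these exponents lies in $\ZZ_+$, and distinct powers of $t$ are linearly independent. So $q=0$, and $\langle Kf,g\rangle=q(1)=0$. \qed

\section{Integrable Riesz Potentials}\label{S3}

In this section $1\le p\le\infty$, $\gamma>0$ and $s=\gamma-d/p'\notin\ZZ_+$.

\subsection{Integrability in the spatial domain}

\begin{pr}\label{Lp}
The map $I_{\gamma,p}$ is continuous from $\cS$ to $L^p$. More precisely, $\|I_{\gamma,p}f\|_p\le C(\|f\|_1+\|f\|_p)$ if $s<0$, and
\begin{equation}\label{weighted}
\|I_{\gamma,p}f\|_p\le C\int_{\RR^d}|y|^s|f(y)|\,dy\qquad\text{if } s>0.
\end{equation}
\end{pr}

\begin{proof}
Let $G$ be the Gaussian with $\hat G(\xi)=2e^{-|\xi|^2}/\Gamma(\gamma/2)$. Euler's integral reads
\begin{equation}\label{euler}
|\xi|^{-\gamma}=\int_0^\infty t^\gamma\hat G(t\xi)\,\frac{dt}{t}.
\end{equation}
Define $V(t)\in\cS$, which depends continuously on $t>0$, by $\widehat{V(t)}(\xi)=\hat G(t\xi)R_f(\xi)$. It suffices to prove the stated bounds for
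$$M=\int_0^\infty t^\gamma\|V(t)\|_p\,\frac{dt}{t}.$$
Indeed, $\int_0^\infty t^\gamma V(t)\,dt/t$ then converges in $L^p$ and has norm at most $M$. Its Fourier transform is $|\xi|^{-\gamma}R_f$, by \eqref{euler} and Fubini's theorem after pairing with a Schwartz function. So it equals $I_{\gamma,p}f$.

If $s<0$, then $V(t)=G_t*f$. Young's inequality and \eqref{scale} give
$$t^\gamma\|V(t)\|_p\le C\min\big(t^\gamma\|f\|_p,\ t^s\|f\|_1\big),$$
and the bound on $M$ follows because $s<0<\gamma$.

If $s>0$, let $k$ be the integer with $k<s<k+1$, and consider the Taylor remainder
$$E(y)=\tau_yG-\sum_{|j|\le k}\frac{(-y)^j}{j!}\,\partial^jG\in\cS .$$
It satisfies
\begin{equation}\label{taylor}
\|E(y)\|_p\le C\min(|y|^k,|y|^{k+1}).
\end{equation}
For $|y|\ge1$ this is the triangle inequality. For $|y|\le1$ it is Taylor's formula with integral remainder, since translations preserve the norms $\|\partial^jG\|_p$. The Fourier transform of the dilate $E(y/t)_t$ is
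$$\hat G(t\xi)\Big(e^{-i\langle y,\xi\rangle}-\sum_{|j|\le k}\frac{(-iy)^j}{j!}\,\xi^j\Big),$$
and the integral of the bracket against $f(y)\,dy$ is $R_f(\xi)$. Therefore
$$V(t)=\int_{\RR^d} f(y)\,E(y/t)_t\,dy.$$
By Minkowski's inequality, \eqref{scale} and \eqref{taylor},
\begin{align*}
M&\le C\int_{\RR^d}|f(y)|\int_0^\infty t^s\min\Big(\frac{|y|^k}{t^k},\frac{|y|^{k+1}}{t^{k+1}}\Big)\frac{dt}{t}\,dy\\
&=C\Big(\frac1{s-k}+\frac1{k+1-s}\Big)\int_{\RR^d}|y|^s|f(y)|\,dy.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\emph{Existence.} By Proposition \ref{Lp}, $I_{\gamma,p}$ is an operator with range in $L^p$. It is dilation-invariant because $R_{f_t}(\xi)=R_f(t\xi)$. Let $h\in\cS$ and $f=\FL h$. If $|j|\le s$, then $|j|<s\le\gamma$, so the derivative $\partial^j(|\xi|^\gamma\hat h)=O(|\xi|^{\gamma-|j|})$ extends continuously by zero to the origin. Thus nothing is subtracted in \eqref{Igp}, and $I_{\gamma,p}f=h$.

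\smallskip
\emph{Uniqueness.} Let $I$ have the stated properties, and let $K=I-I_{\gamma,p}$ and $f,g\in\cS$. By H\"older's inequality and \eqref{scale}, the polynomial of Lemma \ref{poly} satisfies
$$|q(t)|\le t^s\,\|Kf\|_p\|g\|_{p'}\qquad\text{for all }t>0.$$
Letting $t\to0$ shows that $q$ has no term of degree below $s$, and letting $t\to\infty$ shows that it has none of degree above $s$. Since $s\notin\ZZ_+$, we get $q=0$, and $\langle Kf,g\rangle=q(1)=0$. \qed

\section{Sparse Stochastic Processes}\label{S4}

Once $I_{\gamma,1}f$ is known to be integrable, what remains is the classical computation behind Campbell's theorem \cite[Section 3.2]{Ki}, which we include.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $f\in\mathcal D$. By Proposition \ref{Lp} with $p=1$ and $s=\gamma$, the real function $u=I_{\gamma,1}f$ is integrable. Fix a Borel representative of it.

The number of points $x_n$ in a ball $B$ is Poisson with mean $\lambda|B|$. Given that number, the points are independent and uniform in $B$ \cite[Section 2.4]{Ki}. Conditioning on it yields
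$${\bf E}\sum_{x_n\in B}|a_nu(x_n)|=\lambda\int_\RR|a|\,dP(a)\int_B|u(x)|\,dx$$
and
\begin{align*}
{\bf E}\exp\Big(-i\sum_{x_n\in B}a_nu(x_n)\Big)
&=e^{-\lambda|B|}\sum_{N\ge0}\frac{\lambda^N}{N!}\Big(\int_B\int_\RR e^{-iau(x)}\,dP(a)\,dx\Big)^N\\
&=\exp\Big(\lambda\int_B\int_\RR\big(e^{-iau(x)}-1\big)\,dP(a)\,dx\Big).
\end{align*}
Let $B$ increase to $\RR^d$. By the first identity, the series $P_\gamma w(f)$ converges absolutely almost surely, and changing $u$ on a null set almost surely leaves it unchanged. The second identity gives the characteristic functional by dominated convergence, since $|e^{-iau}-1|\le|a||u|$.

The variables $P_\gamma w(f)$ are linear in $f$. They are compatible because they are defined on one probability space. They are continuous in mean, hence in joint distribution, because \eqref{weighted} gives
$${\bf E}|P_\gamma w(f)|\le C\lambda\int_\RR|a|\,dP(a)\int_{\RR^d}|y|^\gamma|f(y)|\,dy.$$
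Finally, $I_{\gamma,1}\FL f=f$, so the series evaluated at $\FL f$ is $\sum_na_nf(x_n)=w(f)$. This is the meaning of $\FL P_\gamma w=w$.
\end{proof}

\end{document}
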